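\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\begin{document}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\blank}{\vspace{0.5\baselineskip}}
\newcommand{\vol}{\mathrm{vol}}

\title{THE VOLUME OF ORIENTABLE HYPERBOLIC 3-MANIFOLDS WITH MANY CUSPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every orientable hyperbolic 3-manifold with $n \geq 13$ cusps has
volume greater than $2n$. This nearly doubles Adams' lower bound $nV_3$, where
$V_3 = 1.01...$ is the volume of the regular ideal tetrahedron.
The proof rests on a Gauss--Bonnet estimate: in a cover of infinite volume, the
boundary of a non-elementary connected union of horoballs has area at least $2\pi$.
We apply this to one cusp together with its nearest neighbours.
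\end{abstract}

\section{Introduction}
\label{section:introduction}

By a theorem of J\o rgensen and Thurston, the volumes of orientable hyperbolic
3-manifolds form a well-ordered set. Hence there is a least volume $v_n$ among those
with $n$ cusps. Let $V_3 = 1.01...$ and $V_8 = 3.66...$ be the volumes of the regular
ideal tetrahedron and octahedron. The following values have been published.

\begin{itemize}
\item $v_0 = 0.94...$, by Gabai, Meyerhoff and Milley \cite{GMM09}.
\item $v_1 = 2V_3$, by Cao and Meyerhoff \cite{CM01}.
\item $v_2 = V_8$, by Agol \cite{Ag10}.
\item $v_4 = 2V_8$, by Yoshida \cite{Yo13}.
\end{itemize}

Zhang \cite{Zh23} obtained a partial result for $n = 3$.
For general $n$, the best published linear bound is the following.

\begin{thm}
\emph{(Adams \cite{Ad88})}
A hyperbolic 3-manifold with $n$ cusps has volume at least $nV_3$.
\end{thm}

Cyclic covers of the Whitehead link complement show that $v_n \leq (n-1)V_8$ for
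$n \geq 2$, and Agol \cite{Ag10} conjectured that $v_n / n$ tends to $V_8$.
In this paper we raise the lower bound.

\begin{thm}
\label{thm:main}
Let $M$ be a finite volume orientable hyperbolic 3-manifold with $n$ cusps.
If $n \geq 13$, then
\[
\vol(M) > 2n .
\]
Moreover, $\vol(M) > 1.95\,n$ if $n \geq 11$, and $\vol(M) > 1.9\,n$ if $n \geq 9$.
\end{thm}

Some restriction on $n$ is necessary, since $v_2 < 4$ and $v_4 < 8$.
The theorem gives $\liminf v_n/n \geq 2$. We do not reach the conjectured constant
$V_8$, and we do not determine any new value of $v_n$.

The arguments of \cite{Ag10, Yo13} use the guts of essential surfaces. Ours uses
horoballs. The main tool is an area estimate for unions of horoballs which are
allowed to overlap (Theorem \ref{thm:area}). Applied to two horoballs, it shows that
all the cusps can be given area $\pi$ simultaneously. With B\"or\"oczky's density bound
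\cite{Bo78}, that alone would give the constant $\pi V_3/\sqrt{3} = 1.84...$.
To go further, we enlarge one cusp until it almost swallows its nearest neighbours,
and apply the estimate to this whole configuration. The result is that no cusp has
many close neighbours (Theorem \ref{thm:star}).

The closest earlier result is due to Agol \cite[Lemma 3.1]{Ag10b}. He showed that if a
cusp group and an element realizing a self-tangency of the maximal cusp generate their
free product, then the maximal cusp has area at least $2\pi$. His proof rests on the
work of Anderson, Canary, Culler and Shalen \cite{ACCS96}, and he suggested that a more
direct one should exist. Theorem \ref{thm:area} extends his estimate, and it needs no
hypothesis of freeness. The use of homology to produce subgroups of infinite index
follows Shalen and Wagreich \cite{SW92}. Estimating volume through discs on a cusp torus
is standard; see \cite{Ad88, CM01, GMM09}.

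We prove the area estimate in Section \ref{section:union}, and
Theorem \ref{thm:main} in Sections \ref{section:neighbours} and
\ref{section:estimate}.

\section{Review of horoballs}
\label{section:review}

Throughout, $M = \mathbb{H}^3/\Gamma$ is a finite volume orientable hyperbolic
3-manifold with $n$ cusps, and $\mathbb{H}^3 = \{(z,h) \mid z \in \mathbb{C},\ h > 0\}$.
We write $x_+ = \max\{x,0\}$.

A \textit{cusp horoball} is a closed horoball $B$ centred at a parabolic fixed point
of $\Gamma$. Its stabilizer $\Gamma_B$ is isomorphic to $\mathbb{Z}^2$, and
$T_B = \partial B/\Gamma_B$ is a flat torus. The $\Gamma$-translates of $B$ form a
locally finite family. We do not assume that they are disjoint.

For $t \in \mathbb{R}$, let $B(t)$ be the horoball obtained by moving $\partial B$
outwards through signed distance $t$. The area of $T_{B(t)}$ is $e^{2t}$ times that
of $T_B$. For horoballs with distinct centres, $d(B,B')$ denotes their signed distance
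along the geodesic joining the centres. It is negative when their interiors meet.
The next lemma is a direct computation.

\begin{lem}
\label{lem:formulas}
Let $B_0 = \{h \geq 1\}$, and let $B, B'$ be horoballs with distinct centres
$w, w' \in \mathbb{C}$ and Euclidean diameters $\rho, \rho'$.
\begin{enumerate}
\item $d(B_0,B) = -\log \rho$ and $d(B,B') = \log \bigl(|w-w'|^2/\rho\rho'\bigr)$.
\item If $d = d(B_0,B) \leq 0$, then $B \cap \partial B_0$ is a round disc of radius
$\sqrt{e^{-d}-1}$ in the flat metric of $\partial B_0$. Its centre lies on the geodesic
joining the centres of the two horoballs.
\item The point $(z,e^{-t})$ of $\partial B_0(t)$ lies in $B(t)$ if and only if
$|z-w|^2 \leq \rho - e^{-2t}$.
\end{enumerate}
\end{lem}

Part (2) is stated intrinsically, so it holds for any two overlapping horoballs with
distinct centres.

The number of cusps enters our argument through the following fact.

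\begin{lem}
\label{lem:index}
A subgroup of $\Gamma$ generated by fewer than $n$ elements has infinite index.
\end{lem}

\noindent
\textit{Proof.}
By duality \cite[Lemma 3.5]{Ha}, the image of the homology of the $n$ cusp tori in
$H_1(M;\mathbb{Q})$ has dimension $n$. A subgroup of finite index spans
$H_1(M;\mathbb{Q})$, so it needs at least $n$ generators.
\hfill $\square$

\blank

We also use a standard fact on surfaces.

\begin{lem}
\label{lem:torus}
An embedded sphere or torus in a complete orientable hyperbolic 3-manifold $N$ bounds
a region of finite volume whose fundamental group has abelian image in $\pi_1(N)$.
\end{lem}

\noindent
\textit{Proof.}
A sphere bounds a ball. A compressible torus either bounds a solid torus, or lies in a
ball and bounds a compact region there. An incompressible torus cuts off a product
neighbourhood of a rank two cusp.
\hfill $\square$

\section{Unions of horoballs in covers of infinite volume}
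\label{section:union}

\begin{dfn}
Let $H$ be a subgroup of $\Gamma$. An \textit{$H$-cluster} is an $H$-invariant set
$\mathcal{B}$ of at least two cusp horoballs, with pairwise distinct centres, such that
\begin{itemize}
\item $\Gamma_B \subset H$ for every $B \in \mathcal{B}$,
\item $\mathcal{B}$ consists of finitely many $H$-orbits, and
\item the union of the members of $\mathcal{B}$ is connected.
\end{itemize}
For $B \in \mathcal{B}$, a point of $\partial B$ is \textit{exposed} if it lies in the
interior of no member of $\mathcal{B}$. The \textit{exposed area} of $\mathcal{B}$ is
the total area of the exposed parts of $T_{B_1}, \dots, T_{B_r}$, where
$B_1, \dots, B_r$ represent the $H$-orbits.
\end{dfn}

\begin{thm}
\label{thm:area}
If $H$ has infinite index in $\Gamma$, then every $H$-cluster has exposed area at
least $2\pi$.
\end{thm}

The idea is to expand all the horoballs at unit speed. The Gauss--Bonnet theorem gives
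a definite rate at which exposed area is lost, and the loss never stops because
$\mathbb{H}^3/H$ has infinite volume.

\blank

\noindent
\textit{Proof.}
Put $N = \mathbb{H}^3/H$. For $t > 0$, let $W_t \subset N$ be the image of
$\bigcup_{B \in \mathcal{B}} B(t)$. It is connected, it has finite volume, and its
boundary is compact. Its preimage in $\mathbb{H}^3$ is connected, so $\pi_1(W_t)$ maps
onto $H$. The group $H$ is not abelian, since it contains parabolic elements with
different fixed points.

Call $t$ \textit{generic} if the horospheres $\partial B(t)$, $B \in \mathcal{B}$,
satisfy the following conditions.
\begin{enumerate}
\item[(a)] No two of them are tangent.
\item[(b)] If three of them pass through a point, then their normals at that point are
linearly independent.
\item[(c)] If four of them pass through a point, then their centres lie on a circle.
\end{enumerate}
A given pair, triple or quadruple violates its condition for at most one $t$. For pairs
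this is clear. In the hyperboloid model, being at equal signed distance from two
horoballs is a linear condition. Hence the points equidistant from three horoballs, if
there are any, form a geodesic perpendicular to the plane spanned by the centres, and
the normals are dependent only where it meets that plane. Likewise, at most one point is
equidistant from four horoballs whose centres are not on a circle. By local finiteness,
a bounded interval contains only finitely many $t$ which are not generic.

Let $t$ be generic, and suppose that a point of $\partial W_t$ lies on $m \geq 3$ of the
horospheres. By (b) and (c), their outward unit normals lie on a circle in the unit sphere
which is not a great circle. So near this point the exterior of $W_t$ is a curvilinear
convex cone with $m$ faces. It follows that $W_t$ is a 3-manifold, and that
$\partial W_t$ is divided into flat faces by circular edges and by vertices.
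This structure changes by an isotopy as $t$ runs through an interval of generic values.

Let $X_t$ be the union of the components of $N - W_t$ which have infinite volume, and put
$\Sigma_t = \partial X_t$. The manifold $N$ has infinite volume and $N - W_t$ has finitely
many components. Hence $\Sigma_t$ is a non-empty closed orientable surface.

\begin{cl}
\label{cl:genus}
For generic $t$ we have $\chi(\Sigma_t) \leq -2$.
\end{cl}

Suppose that a component of $\Sigma_t$ is a sphere or a torus. The region given by
Lemma \ref{lem:torus} contains either $W_t$ or a component of $X_t$. The first is
impossible because $H$ is not abelian, and the second because the region has finite
volume. So every component has genus at least 2, which proves the claim.

\blank

Let $B_1, \dots, B_r$ represent the orbits. We identify $T_{B_j(t)}$ with $T_{B_j}$ along
the normal geodesics. Let $E_t$ be the subset of $T_{B_1} \sqcup \dots \sqcup T_{B_r}$ which
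corresponds to the faces of $\Sigma_t$, and let $S(t)$ be its area in the fixed metrics
of the tori $T_{B_j}$. By Lemma \ref{lem:formulas}~(3), the part of $T_{B_j}$ which is
covered at time $t$ is a union of discs with fixed centres and with squared radii of the
form $\rho - e^{-2t}$. In particular, a point which is exposed at some time is exposed
at all earlier times.

\begin{cl}
\label{cl:monotone}
If $t' < t$ are generic, then $E_t \subset E_{t'}$.
\end{cl}

Take $z \in E_t$, and let $z(u)$ be the corresponding point of $N$ at time $u$. For
$t' < u \leq t$ the point $z$ is exposed at time $u$, so $z(u)$ has distance $u - t' > 0$
from $W_{t'}$. Thus the path $z((t',t])$ avoids $W_{t'}$. It ends in the closure of $X_t$,
which is contained in $X_{t'}$. Hence the whole path lies in $X_{t'}$, and
$z(t') \in \Sigma_{t'}$. This proves the claim.

\blank

Let $\Theta(t)$ be the total angle of the circular arcs bounding $E_t$, each measured
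from the centre of its circle. An edge of $\Sigma_t$ contributes once for each of the two
adjacent faces. The faces are flat and lie outside the circles, so the total geodesic
curvature of their boundary arcs is $-\Theta(t)$. The Gauss--Bonnet theorem gives
\[
2\pi \chi(\Sigma_t) = -\Theta(t) + \sum_x (2\pi - \alpha_x),
\]
where $x$ runs over the vertices of $\Sigma_t$ and $\alpha_x$ is the sum of the face
angles at $x$. These are the face angles of a convex cone, so $\alpha_x \leq 2\pi$.
By Claim \ref{cl:genus}, we obtain $\Theta(t) \geq 4\pi$.

An arc of angle $\theta$ and radius $R$ sweeps out area at the rate
$\frac{\theta}{2} \frac{d}{dt} R^2 = \theta e^{-2t}$. Therefore, for generic $t$,
\[
S'(t) = -e^{-2t}\,\Theta(t) \leq -4\pi e^{-2t}.
\]
By Claim \ref{cl:monotone}, $S$ can only jump downwards at the other values of $t$.
Since $S \geq 0$, integration from $t$ to $\infty$ gives $S(t) \geq 2\pi e^{-2t}$.
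All points of $E_t$ are exposed for $\mathcal{B}$, and the theorem follows on letting
$t \to 0$.
\hfill $\square$

\blank

We call a cusp horoball $B$ \textit{standard} if $T_B$ has area $\pi$. There is exactly one
standard horoball at each parabolic fixed point, and $\Gamma$ permutes them.

\begin{lem}
\label{lem:standard}
Assume that $n \geq 5$, and let $B, B'$ be distinct standard horoballs.
Then $d(B,B') \geq 0$. If $B$ and $B'$ are $\Gamma$-equivalent, then
$d(B,B') \geq \log 2$.
\end{lem}

\noindent
\textit{Proof.}
Put $d = d(B,B')$. The horoballs $B(d/2)$ and $B'(d/2)$ are tangent, and each of their
tori has area $\pi e^d$. If $B' = gB$ with $g \in \Gamma$, let
$H = \langle \Gamma_B, g \rangle$. Otherwise let
$H = \langle \Gamma_B, \Gamma_{B'} \rangle$. In both cases $H$ has infinite index by
Lemma \ref{lem:index}.

The $H$-translates of the two tangent horoballs have connected union, because each
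generator of $H$ moves $B(d/2) \cup B'(d/2)$ to a set which meets it. So they form an
$H$-cluster. It has one orbit in the first case and two in the second.
Theorem \ref{thm:area} gives $\pi e^d \geq 2\pi$ and $2\pi e^d \geq 2\pi$ respectively.
\hfill $\square$

\section{The nearest neighbours of a cusp}
\label{section:neighbours}

From now on we assume that $n \geq 5$. Fix a standard horoball $B_0$ and choose
coordinates so that $B_0 = \{h \geq 1\}$. Then $\Lambda = \Gamma_{B_0}$ is a lattice of
translations of covolume $\pi$. Let $B_1, B_2, \dots$ represent the $\Lambda$-orbits of
the other standard horoballs, ordered so that their Euclidean diameters satisfy
$\rho_1 \geq \rho_2 \geq \cdots$. Put
\[
S_k = \rho_1 + \dots + \rho_k .
\]
By Lemma \ref{lem:standard}, we have $\rho_i \leq 1$, and $\rho_i \leq 1/2$ if $B_i$ is
$\Gamma$-equivalent to $B_0$.

For large $k$, disjointness of the horoballs gives a sufficient bound.

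\begin{lem}
\label{lem:packing}
For every $k$ we have $S_k \leq 2.5 + 0.4k$.
\end{lem}

\noindent
\textit{Proof.}
The torus $\{h = 0.4\}/\Lambda$ has area $6.25\pi$. If $\rho_i > 0.4$, then $B_i$ cuts out
of it a disc of area $\pi(2.5\rho_i - 1)$. These discs have embedded and mutually disjoint
interiors. Hence $\sum_i (\rho_i - 0.4)_+ \leq 2.5$.
\hfill $\square$

\blank

For small $k$ we will use Theorem \ref{thm:area}. We first estimate how much of a flat
torus is covered by a single disc.

\begin{lem}
\label{lem:lattice}
Let $T$ be a flat torus of area $\pi$ whose shortest closed geodesic has length $\ell$.
Let $0 < R^2 \leq 1.2$, and let $A$ be the area of the image in $T$ of a Euclidean disc of
radius $R$.
\begin{enumerate}
\item If $\ell/2R \geq 0.642$, then $A \geq 0.75\,\pi R^2$.
\item If $\ell/2R \geq 0.718$, then $A \geq 0.79\,\pi R^2$.
\end{enumerate}
\end{lem}

\noindent
\textit{Proof.}
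In the universal cover, the centres of the discs lie in horizontal rows. They are spaced
$\ell$ apart within a row, and the rows are $\delta = \pi/\ell$ apart. Let $w(x)$ be the
height to which the discs of one row reach above that row at abscissa $x$, with
$w(x) = 0$ if no disc is met. For some shift $x_0$, the uncovered length over $x$ between
this row and the next is at most
\[
\bigl(\delta - w(x) - w(x-x_0)\bigr)_+ \leq
\tfrac12 \bigl(\delta - 2w(x)\bigr)_+ + \tfrac12 \bigl(\delta - 2w(x-x_0)\bigr)_+ .
\]
Integrating over a period shows that $A$ is at least the area of the intersection of the
disc with a concentric $\ell \times \delta$ rectangle. Therefore
\[
A \geq \pi R^2 \bigl(1 - \psi(c_1) - \psi(c_2)\bigr), \qquad
c_1 = \frac{\ell}{2R}, \quad c_2 = \frac{\delta}{2R},
\]
where $\psi(c) = \frac{2}{\pi}\bigl(\arccos c - c\sqrt{1-c^2}\bigr)$ for $c \leq 1$ and
$\psi(c) = 0$ for $c \geq 1$. Here $\psi(c)$ is the fraction of the unit disc outside a
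central strip of half-width $c$, and $\psi'(c) = -\frac{4}{\pi}\sqrt{(1-c^2)_+}$.

Let $c_0$ be $0.642$ or $0.718$ according to the case, and put $P = 0.654$. Every lattice
of covolume $\pi$ has $\ell^2 \leq 2\pi/\sqrt{3}$, so $c_2 > 0.75$. Thus
$c_1, c_2 \geq c_0$, and $c_1c_2 = \pi/4R^2 > P > c_0^2$. Since $\psi$ is non-increasing,
in bounding $\psi(c_1) + \psi(c_2)$ from above we may assume that $c_1c_2 = P$ and
$c_0 \leq c_1 \leq c_2$. Then $c_1^2 + c_2^2 \geq 2P > 1$, and so
\[
c_1^2(1-c_1^2) - c_2^2(1-c_2^2) = (c_2^2 - c_1^2)(c_1^2 + c_2^2 - 1) \geq 0 .
\]
This says that $\psi(c_1) + \psi(P/c_1)$ is non-increasing in $c_1$ on this range. Hence it
is at most $\psi(c_0) + \psi(P/c_0)$. In case (1) this equals $\psi(0.642) < 0.243$.
In case (2) it is at most $\psi(0.718) + \psi(0.91) < 0.173 + 0.033$.
\hfill $\square$

\blank

The following is the main estimate.

\begin{thm}
\label{thm:star}
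Let $1 \leq k \leq 5$ and assume that $n \geq 2k+3$. Then
\[
S_k \leq 0.72 + 0.71k .
\]
\end{thm}

\noindent
\textit{Proof.}
By induction on $k$ we may assume that $\rho_k > 0.71$. Then none of $B_1, \dots, B_k$ is
$\Gamma$-equivalent to $B_0$. Let $H$ be generated by
$\Gamma_{B_0}, \Gamma_{B_1}, \dots, \Gamma_{B_k}$. It has $2k+2$ generators, so it has
infinite index by Lemma \ref{lem:index}.

Put $a = 2.2$ and $B_0^+ = B_0(\log a)$. Then
$d(B_0^+, B_i) = -\log(a\rho_i) < 0$ for $1 \leq i \leq k$. Hence the $H$-translates of
$B_0^+, B_1, \dots, B_k$ form an $H$-cluster $\mathcal{B}$. By
Lemma \ref{lem:formulas}~(2), each of $B_0^+$ and $B_i$ cuts out of the boundary of the
other a disc of radius $R_i$, where
\[
R_i^2 = a\rho_i - 1 \leq 1.2 .
\]

The torus $T_{B_0^+}$ has area $a^2\pi$. The $k$ discs which $B_1, \dots, B_k$ cut out of it
have embedded and mutually disjoint interiors, by Lemma \ref{lem:standard}. So its
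exposed area is at most
\begin{equation}
\label{eq:centre}
\pi \Bigl( a^2 - \sum_{i=1}^k R_i^2 \Bigr).
\end{equation}

Next we consider $T_{B_i}$. Let $\tau_i \in \Gamma_{B_i}$ be a shortest non-trivial
translation of $\partial B_i$, and let $\ell_i$ be its length. Applying
Lemma \ref{lem:formulas}~(1) with the centre of $B_i$ at infinity gives
\[
d(B_0, \tau_i^{\pm 1}B_0) = -\log \lambda_i, \qquad \text{where }
\lambda_i = \rho_i^2/\ell_i^2 .
\]
By Lemma \ref{lem:standard}, $\lambda_i \leq 1/2$. Since $a\rho_i = 1 + R_i^2 \geq 2R_i$, we
have
\begin{equation}
\label{eq:ratio}
\frac{\ell_i}{2R_i} = \frac{\rho_i}{2R_i\sqrt{\lambda_i}} \geq \frac{1}{a\sqrt{\lambda_i}} .
\end{equation}
Some of the $B_i$ may be $H$-equivalent to each other. Summing over all $i$ then only
overestimates the exposed area of $\mathcal{B}$. We distinguish two cases.

\blank

(i) Suppose that $\lambda_i \leq 0.4$ for all $i$. By (\ref{eq:ratio}),
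$\ell_i/2R_i > 0.718$. By Lemma \ref{lem:lattice}, the exposed area of $T_{B_i}$ is at most
$\pi(1 - 0.79R_i^2)$. Theorem \ref{thm:area} and (\ref{eq:centre}) give
\[
2 \leq a^2 + k - 1.79\sum_{i=1}^k R_i^2 .
\]
Since $\sum_i R_i^2 = aS_k - k$, we obtain $S_k \leq 0.7212 + 0.7085k$. This is less than
$0.72 + 0.71k$ for $k \geq 1$.

\blank

(ii) Suppose that $\lambda_j > 0.4$ for some $j$, and write $\lambda = \lambda_j$ and
$\tau = \tau_j$. Now (\ref{eq:ratio}) gives only $\ell_i/2R_i > 0.642$, so the exposed area
of $T_{B_i}$ is at most $\pi(1 - 0.75R_i^2)$. We compensate by finding two more covered
discs in $T_{B_0^+}$.

The standard horoballs $\tau B_0$ and $\tau^{-1}B_0$ have diameter $\lambda$. They are not
$\Lambda$-equivalent. Indeed, if $\sigma\tau B_0 = \tau^{-1}B_0$ with $\sigma \in \Lambda$,
then $\sigma\tau$ interchanges $B_0$ and $\tau^{-1}B_0$, and so it has a fixed point in
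$\mathbb{H}^3$. This is impossible in $\Gamma$.

The members $\tau^{\pm 1}B_0^+$ of $\mathcal{B}$ cut out of $\partial B_0^+$ discs of radius
$\sqrt{a^2\lambda - 1} > 0.9$. Let $D_+$ and $D_-$ be the concentric discs of radius $0.29$.
We check that they are disjoint from each other and from the discs already counted.
Distances in $\partial B_0^+$ are $a$ times the distances in $\mathbb{C}$, and we use
Lemmas \ref{lem:formulas}~(1) and \ref{lem:standard}.

\begin{itemize}
\item The centres of any two distinct discs in the $\Lambda$-orbits of $D_+$ and $D_-$ are at
distance at least $a\sqrt{2}\,\lambda > 1$. So $D_+$ and $D_-$ are embedded and disjoint in
the torus.

\item The centre of $D_\pm$ is at distance at least $a\sqrt{\lambda\rho_i}$ from the centre of
the disc cut out by any $\Lambda$-translate of $B_i$. The function
$a\sqrt{0.4\rho} - \sqrt{a\rho - 1}$ is decreasing on $[1/a, 1]$. Hence
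\[
a\sqrt{\lambda\rho_i} - R_i \geq 2.2\sqrt{0.4} - \sqrt{1.2} > 0.29 ,
\]
and $D_\pm$ misses that disc.
\end{itemize}

We may therefore subtract $2\pi(0.29)^2 > 0.16\pi$ from (\ref{eq:centre}).
Theorem \ref{thm:area} gives
\[
2 \leq a^2 - 0.16 + k - 1.75\sum_{i=1}^k R_i^2 ,
\]
and so $S_k \leq 0.6962 + 0.7143k$. This is less than $0.72 + 0.71k$ for $k \leq 5$.
\hfill $\square$

\section{Estimate of volume}
\label{section:estimate}

For a standard horoball $B$, let $F_B$ be the set of points whose signed distance to $B$ is
smaller than their signed distance to every other standard horoball. These sets are
disjoint and are permuted by $\Gamma$, and the stabilizer of $F_B$ is $\Gamma_B$. Thus $M$
contains $n$ disjoint regions $F_B/\Gamma_B$, one for each cusp. It suffices to bound the
volume of each of them. We keep the notation of Section \ref{section:neighbours}, and put
\[
g(x) = x - 1 - \log x .
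\]

\begin{lem}
\label{lem:volume}
Let $r_1, \dots, r_5 \in [2/3, 1]$. Assume that $S_k \leq r_1 + \dots + r_k$ for
$1 \leq k \leq 5$, and that $r_1 + \dots + r_5 \geq 4.27$. Then
\[
\vol(F_{B_0}/\Lambda) \geq \frac{\pi}{2}
\Bigl( \frac{3}{2} - \sum_{i=1}^5 g\bigl(\tfrac{3}{2} r_i\bigr) \Bigr).
\]
\end{lem}

\noindent
\textit{Proof.}
For $k \geq 6$, Lemma \ref{lem:packing} gives
$S_k \leq 2.5 + 0.4k \leq 4.27 + \frac{2}{3}(k-5)$. Put $S_0 = 0$. Since the $\rho_i$ are in
decreasing order, for every $s \geq 2/3$ we have
\[
\sum_{i \geq 1} (\rho_i - s)_+ = \max_{k \geq 0}\,(S_k - ks) \leq \sum_{i=1}^5 (r_i - s)_+ .
\]

By Lemma \ref{lem:formulas}~(3), the cross-section of $F_{B_0}/\Lambda$ at height
$h = \sqrt{s}$ is obtained from $\mathbb{C}/\Lambda$ by removing, for each $i$ with
$\rho_i \geq s$, the image of a disc of Euclidean area $\pi(\rho_i - s)$. So for $s \geq 2/3$
its Euclidean area is at least $\pi\bigl(1 - \sum_{i=1}^5 (r_i - s)_+\bigr)$. The hyperbolic
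volume element is the Euclidean area element times $dh/h^3 = ds/2s^2$. Therefore
\[
\vol(F_{B_0}/\Lambda) \geq \frac{\pi}{2} \int_{2/3}^{\infty}
\Bigl( 1 - \sum_{i=1}^5 (r_i - s)_+ \Bigr) \frac{ds}{s^2}
= \frac{\pi}{2} \Bigl( \frac{3}{2} - \sum_{i=1}^5 g\bigl(\tfrac{3}{2} r_i\bigr) \Bigr).
\]
\hfill $\square$

\blank

\noindent
\textit{Proof of Theorem \ref{thm:main}.}
We always have $S_1 \leq 1$ and $S_2 \leq 2$.

\blank

(i) Let $n \geq 13$. Theorem \ref{thm:star} gives $S_3 \leq 2.85$, $S_4 \leq 3.56$ and
$S_5 \leq 4.27$. So Lemma \ref{lem:volume} applies with
$(r_i) = (1,\ 1,\ 0.85,\ 0.71,\ 0.71)$. We have
\[
g(1.5) < 0.09454, \qquad g(1.275) < 0.03206, \qquad g(1.065) < 0.00203 .
\]
Hence
\[
\vol(F_{B_0}/\Lambda) > \frac{\pi}{2}\,(1.5 - 0.18908 - 0.03206 - 0.00406)
= \frac{\pi}{2} \cdot 1.2748 > 2 .
\]
Summing over the cusps gives $\vol(M) > 2n$.

\blank

(ii) Let $n \geq 11$. Theorem \ref{thm:star} gives $S_3 \leq 2.85$ and $S_4 \leq 3.56$, and so
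$S_5 \leq \frac{5}{4}S_4 \leq 4.45$. Take $(r_i) = (1,\ 1,\ 0.85,\ 0.8,\ 0.8)$. Since
$g(1.2) < 0.01768$, each region has volume greater than
$\frac{\pi}{2} \cdot 1.2435 > 1.95$.

\blank

(iii) Let $n \geq 9$. Theorem \ref{thm:star} gives $S_3 \leq 2.85$, and so
$S_4 \leq \frac{4}{3}S_3 \leq 3.8$. Lemma \ref{lem:packing} gives $S_5 \leq 4.5$. Take
$(r_i) = (1,\ 1,\ 0.9,\ 0.9,\ 0.7)$. Since $g(1.35) < 0.04990$ and $g(1.05) < 0.00122$, each
region has volume greater than $\frac{\pi}{2} \cdot 1.2099 > 1.9$.
\hfill $\square$

\blank

Only Lemma \ref{lem:index} used that $n$ is large, and its proof needs only a lower bound
on the first Betti number. So the inequality $\vol(M) > 2n$ holds for any number $n$ of
cusps, provided that $\dim H_1(M;\mathbb{Q}) \geq 13$.

\end{document}
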